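\documentclass{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\def\KK{\mathbb{K}}
\def\fg{\mathfrak{g}} \def\fa{\mathfrak{a}} \def\fb{\mathfrak{b}}
\def\fh{\mathfrak{h}} \def\ff{\mathfrak{f}} \def\fs{\mathfrak{s}} \def\fm{\mathfrak{m}}
\def\t{\otimes} \def\dd{\delta} \def\DD{\Delta} \def\ee{\varepsilon}
\def\al{\alpha} \def\be{\beta} \def\la{\lambda} \def\ph{\varphi}
\def\act{\triangleright}
\def\id{\mathrm{id}} \def\Ker{\operatorname{Ker}}

\title[Infinitesimal coproducts and splittings]{Infinitesimal coproducts on enveloping algebras and splittings of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the infinitesimal bialgebra structures, in the sense of Loday--Ronco or of Joni--Rota, on the enveloping algebra of a Lie algebra $\fg$ in characteristic zero. No grading and no conilpotency are assumed. We classify those which are compatible with the usual coproduct: they come from the decompositions of $\fg$ as a free product, and from a degenerate kind of splitting which we call a tensorial extension. When $\fg$ is finitely generated and residually triangular (for instance residually nilpotent), we show that any nontrivial infinitesimal structure, compatible or not, forces $\fg$ to split in one of these two ways. This applies in particular when the associative algebra $U(\fg)$ is a free product.
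\end{abstract}
\maketitle

\section*{Introduction}

The tensor algebra $T(V)$ is a generalized bialgebra, in the sense of Loday \cite{L}, in two ways. With the usual coproduct $\DD$ it is the enveloping algebra of a free Lie algebra. With deconcatenation it is a unital infinitesimal bialgebra, and by the rigidity theorem of Loday and Ronco \cite{LR} there is no other \emph{connected} one. Connectedness, that is conilpotency, is the standing hypothesis in the structure theorems of \cite{L}. In this paper we drop it, and we ask which enveloping algebras carry the second structure.

An \emph{infinitesimal coproduct of weight} $\la\in\{0,1\}$ on an associative algebra is a coassociative cooperation $\dd$ such that
$$\dd(xy)=\dd(x)(1\t y)+(x\t 1)\dd(y)-\la\, x\t y .$$
Weight $1$ is the relation of \cite{LR}, and weight $0$ is the relation of \cite{JR,A}. The coproducts $x\mapsto\la\,1\t x$ and $x\mapsto\la\, x\t 1$ are said to be \emph{trivial}. On $U(\fg)$ we say that $\dd$ is \emph{covariant} if it is a morphism of comodules over $(U(\fg),\DD)$.

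There are two sources of covariant coproducts. A free product $\fg=\fa_0*\fa_1$ gives one of weight $1$. A \emph{tensorial extension} gives one of weight $0$. The basic example of the latter is the semi-direct product $\fb\ltimes Lie(J)$, where $J$ is a nonzero left ideal of $U(\fb)$; the definition is in \ref{tensorial}. Our first result says that there is no other source.

\medskip
\noindent{\bf Rigidity Theorem.} {\it Let $\fg$ be any Lie algebra. A covariant infinitesimal coproduct of weight $1$ on $U(\fg)$ comes from a decomposition $\fg=\fa_0*\fa_1$. A nonzero one of weight $0$ comes from a structure of tensorial extension on $\fg$.}
\medskip

The second result removes covariance, under the following hypothesis:

\smallskip
\noindent\texttt{(H)} \emph{$\fg$ is finitely generated, and its elements are separated by its finite dimensional representations by upper triangular matrices.}
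\smallskip

\noindent By Ado's theorem it holds for all finitely generated residually nilpotent Lie algebras.

\medskip
\noindent{\bf Structure Theorem.} {\it If $\fg$ satisfies \texttt{(H)}, then the following are equivalent:

\noindent (a) the algebra $U(\fg)$ admits a nontrivial infinitesimal coproduct,\\
(b) it admits a nontrivial covariant one,\\
(c) $\fg$ is a free product of two nonzero Lie algebras, or a tensorial extension.

\noindent Moreover, if $\fg$ is not a tensorial extension, then every infinitesimal coproduct on $U(\fg)$ is covariant.}
\medskip

Condition (a) does not involve $\DD$. It holds whenever $U(\fg)$ is a nontrivial free product of associative algebras. So we obtain a property of $\fg$ which can be read off from the algebra $U(\fg)$. For earlier results of this nature see \cite{RU,CPRW}. Here the splitting is one of $\fg$ itself, and not only of its completion or of its associated graded algebra.

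Condition (c) should be compared with Stallings' theorem on ends of groups \cite{St}. Kochloukova and Mart\'inez-P\'erez \cite[\S 6]{KM} discuss examples, going back to Shirshov, which show that free products alone do not suffice for Lie algebras. The Rigidity Theorem plays the role of the construction of a tree from a nested family of cuts \cite{DD}. We do not prove the full analogue of Stallings' theorem, in which (a) would be replaced by $H^1(\fg,U(\fg))\neq0$, and we do not know whether \texttt{(H)} is necessary.

The proofs rest on two ideas. A covariant coproduct determines a subalgebra of $\fg$ which splits, as one sees by the familiar method of iterated coproducts (cf.\ \cite{LR,V}). Conilpotency would tell us that this subalgebra is all of $\fg$; we get this instead from a minimal counterexample among the subcoalgebras for $\DD$. Next, a coproduct which is not covariant has a leading term for the Poincar\'e--Birkhoff--Witt filtration. Under \texttt{(H)} one coefficient of this term is a covariant coproduct of weight $0$.

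In the {\bf first} section we express coassociativity in terms of cocycles. The {\bf second} and {\bf third} sections contain the proofs of the two theorems. The {\bf fourth} gives consequences and examples.

\medskip
\noindent{\bf Notation, convention.} The field $\KK$ has characteristic zero, and associative algebras are unital. We write $U=U(\fg)$, with coproduct $\DD u=u_{(1)}\t u_{(2)}$, counit $\ee$ and antipode $S$. The \emph{degree} in $U$ refers to the PBW filtration. The words ``subcoalgebra'' and ``sub-bialgebra'' always refer to $\DD$. We use the Cartier--Milnor--Moore theorem \cite{MM} in the following form: a sub-bialgebra $R$ of $U$ is equal to $U(R\cap\fg)$.

Tensor powers of an algebra carry the outer bimodule structure. We identify $a_0\t\cdots\t a_n$ with the word $a_0ta_1\cdots ta_n$ in the free product $U*\KK[t]$. The adjoint action on this algebra is denoted $u\act w=u_{(1)}wS(u_{(2)})$.

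\section{Infinitesimal coproducts and cocycles}

We describe the two basic constructions. Then we compute the defect of coassociativity of an arbitrary derivation $U\to U\t U$.

\subsection{The derivation $D$}
Put $D(x)=\dd(x)-\la\,1\t x$. The compatibility relation says that $D$ is a derivation, and coassociativity becomes
\begin{equation}\label{coass}
(D\t\id)D-(\id\t D)D=\la D_{13},
\end{equation}
where $(a\t b)_{13}=a\t1\t b$. Both sides are derivations (the left-hand side appears in the double Schouten bracket of \cite{VdB}). So it is enough to check \eqref{coass} on generators. From now on we work with $D$.

Explicitly, covariance means
\begin{equation}\label{cov}
(D\t\id)\DD=\rho D,\qquad \rho(a\t b)=a_{(1)}\t b_{(1)}\t a_{(2)}b_{(2)} .
\end{equation}
It implies that $\Ker D$ is a sub-bialgebra, since $U$ is cocommutative.

\subsection{Free products}\label{free}
Let $R_0,R_1$ be augmented algebras, with augmentation ideals $I_0,I_1$. The free product $F=R_0*R_1$ is the direct sum of $\KK$ and of the alternating tensor products of $I_0$ and $I_1$. Define $D$ by $D=0$ on $R_0$ and $D(r)=r\t1-1\t r$ on $R_1$. It satisfies \eqref{coass} with $\la=1$. On an alternating word we get
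\begin{equation}\label{cuts}
D(s_1\cdots s_n)=\sum_{i:\ s_i\in I_1}\big(s_1\cdots s_i\t s_{i+1}\cdots s_n-s_1\cdots s_{i-1}\t s_i\cdots s_n\big).
\end{equation}
Let $\pi:F\to R_0$ be the projection which kills the words having a letter in $I_1$, and put $h(a\t b)=a\,\pi(b)$. Only the cut which follows the last letter in $I_1$ survives under $h$, so
\begin{equation}\label{homotopy}
hD=\id-\pi .
\end{equation}
In particular $\Ker D=R_0$. If $R_i=U(\fa_i)$, then $F=U(\fa_0*\fa_1)$ and $D$ is covariant.

\subsection{Cocycles}
Let $Z$ be the space of linear maps $c:\fg\to U$ such that
$$c([x,y])=x\,c(y)-y\,c(x).$$
The inclusion $\iota:\fg\to U$ belongs to $Z$. A cocycle $c$ extends uniquely to a map $\ph:U\to U$ with $\ph(1)=0$ and $\ph(uy)=u\,c(y)$ for $y\in\fg$.

The map $u\t v\mapsto u\act(vt)=u_{(1)}v\t S(u_{(2)})$ is a bijection of $U\t U$. It transforms left multiplication on $u$ into the adjoint action. Hence a finite sum $\sum c_\al\t v_\al\in Z\t U$ defines a derivation by
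\begin{equation}\label{expansion}
D(y)=\sum_\al c_\al(y)\act(v_\al t),\qquad y\in\fg .
\end{equation}
If $\fg$ is finitely generated, every derivation $U\to U\t U$ is of this form.

For any $\fg$, condition \eqref{cov} means that $\rho D(y)=D(y)\t1$ for $y\in\fg$. The solutions of $\rho(\omega)=\omega\t1$ are the elements $u\act t$. So the covariant derivations are given by $D(y)=c(y)\act t$ with $c\in Z$. For such a derivation $\ph=(\id\t\ee)D$ and $\Ker D=U(\Ker c)$.

\subsection{Tensorial extensions}\label{tensorial}
Let $\fb$ be a subalgebra of $\fg$, and let $P$ be a sub-$\fb$-module of $\fg$ which strictly contains $\fb$. Denote by $\ff(\fb,P)$ the Lie algebra generated by the vector space $P$, subject only to the relations which give the brackets $[b,p]$, for $b\in\fb$ and $p\in P$, their values in $P$. We say that $\fg$ is a \emph{tensorial extension} of $\fb$ if
\begin{itemize}
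\item the natural map $\ff(\fb,P)\to\fg$ is an isomorphism, and
\item we are given a morphism of left $\fb$-modules $P\to U(\fb)$ with kernel $\fb$.
\end{itemize}
Thus $P/\fb$ is a nonzero left ideal $J$ of $U(\fb)$. If $P=\fb\oplus J$ as a module, then $\fg=\fb\ltimes Lie(J)$.

The morphism $P\to U(\fb)$ extends to a cocycle on $\fg$. The associated covariant derivation kills $U(\fb)$ and sends $P$ into $U(\fb)\t U(\fb)$. So it is a nonzero solution of \eqref{coass} with $\la=0$.

\subsection{The coassociator}
Given cocycles $c_\al$ with extensions $\ph_\al$, and $y\in\fg$, we put
$$K_{\al\be}(y)=(\ph_\al\t\id)\DD c_\be(y)+(\id\t\ph_\be)\DD c_\al(y)\ \in U\t U .$$
For $v,v'\in U$ define a linear map $B_{v,v'}:U^{\t2}\to U^{\t3}$ by
$$B_{v,v'}(p\t q)=\big(p\act (vt)\big)\big(q\act (v't)\big).$$
In order to separate these terms we use the map
$$\Psi(a\t b\t c)=S(b_{(1)}c_{(1)})\t S(c_{(2)})\t a\,b_{(2)}c_{(3)} .$$
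Substituting $a=p_{(1)}v$, $b=S(p_{(2)})q_{(1)}v'$, $c=S(q_{(2)})$ and using cocommutativity, we find
\begin{equation}\label{psi}
\Psi B_{v,v'}(p\t q)=S(q_{(1)}\act v'_{(1)})\,p_{(1)}\t q_{(2)}\t(p_{(2)}\act v)(q_{(3)}\act v'_{(2)}).
\end{equation}

\begin{lemma}\label{formula}
Let $D$ be given by \eqref{expansion}, where all the $v_\al$ have degree $\leq n$. Then, for $y\in\fg$,
$$(D\t\id-\id\t D)D(y)=\sum_{\al,\be}B_{v_\al,v_\be}K_{\al\be}(y)+A(y),$$
where $A(y)$ is a sum of terms $B_{v,v'}(p\t q)$ with $\deg v\leq n$ and $\deg v'\leq n-1$. In particular $A(y)=0$ if $n=0$. Moreover $D_{13}(y)=\sum_\be B_{v_\be,1}\DD c_\be(y)$.
\end{lemma}

\begin{proof}
Put $\Gamma=D\t\id-\id\t D$ and $\{w,w'\}=ww'+w'w$. For $x\in\fg$ and $\omega\in UtU$ the Leibniz rule gives $\Gamma(x\act\omega)=x\act\Gamma\omega+\{D(x),\omega\}$. We also have $\ph_\al(xu)=x\ph_\al(u)+\ee(u)c_\al(x)$. By induction on the length of a monomial $u$ we deduce
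\begin{align*}
\Gamma(u\act\omega)&=u\act\Gamma\omega+\sum_\al\big\{\ph_\al(u_{(1)})\act(v_\al t),\ u_{(2)}\act\omega\big\},\\
D(u)&=\sum_\al\big(\ph_\al(u_{(1)})\act(v_\al t)\big)\,u_{(2)} .
\end{align*}
Apply the first formula to $u=c_\be(y)$ and $\omega=v_\be t$, and sum over $\be$. After exchanging $\al$ and $\be$ in the second half of each anticommutator, the anticommutators add up to $\sum B_{v_\al,v_\be}K_{\al\be}(y)$. What is left is $A(y)=\sum_\be c_\be(y)\act(D(v_\be)t)$. By the second formula it has the stated form, because $\ph_\al(1)=0$. Finally $D_{13}(y)=\sum_\be c_\be(y)\act(v_\be t\cdot t)$.
\end{proof}

By \eqref{psi} the map $B_{1,1}$ is injective. So we have proved:

\begin{cor}\label{equation}
The covariant derivation attached to $c\in Z$ satisfies \eqref{coass} if and only if
\begin{equation}\label{square}
(\ph\t\id+\id\t\ph)\DD c(y)=\la\,\DD c(y)\qquad\text{for all } y\in\fg .
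\end{equation}
\end{cor}

\subsection{Remark}\label{symmetry}
If one of the cocycles $c_\al,c_\be$ is $\iota$ and the other is $c$, then $K_{\al\be}(y)=\DD c(y)$. By bilinearity, if $c$ satisfies \eqref{square} with $\la=1$, then so does $\iota-c$.

\subsection{Derivatives}
For $\theta\in U^*$ put $\partial_\theta u=u_{(1)}\theta(u_{(2)})$. This makes $U$ into a module over the commutative algebra $U^*$, and the submodules are the subcoalgebras. The ideal $\fm=\{\theta\mid\theta(1)=0\}$ lowers the degree. For $u\in U$ the space $\fm u$ is a finite dimensional subcoalgebra.

\begin{lemma}\label{derivatives}
Let $\fa$ be a subalgebra of $\fg$. If $\fm u\subset U(\fa)$, then $u\in U(\fa)+\fg$.
\end{lemma}

\begin{proof}
Symmetrization identifies the coalgebras $U(\fa)\subset U$ with $S(\fa)\subset S(\fg)$. So $u$ is a polynomial whose first partial derivatives lie in $S(\fa)$. Complete a basis of $\fa$ to a basis of $\fg$. Suppose that a monomial of $u$ of degree $\geq2$ involves a variable outside $\fa$. Differentiating with respect to one of its remaining factors, we get a derivative which still involves this variable. This is a contradiction.
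\end{proof}

\section{Rigidity theorem}

In this section $\fg$ is arbitrary, $D$ is a covariant solution of \eqref{coass}, and $c$ is its cocycle. For each weight we construct a subalgebra $\fa$ which splits. Then we show, for both weights at once, that $\fa=\fg$.

\begin{thm}[Rigidity Theorem]\label{rigidity}
If $\la=1$, then $\fg=\fa_0*\fa_1$, where $\fa_0=\Ker c$ and $\fa_1=\Ker(\iota-c)$.

If $\la=0$ and $c\neq0$, then $\fg$ is a tensorial extension of $\fb=\Ker c$, with $P=c^{-1}(U(\fb))$ and structure map $c:P\to U(\fb)$.
\end{thm}

Observe that the kernel of a cocycle is a subalgebra. Since $c([b,p])=b\,c(p)$ for $b\in\fb$, the space $P$ is a $\fb$-module and $J=c(P)$ is a left ideal of $U(\fb)$. The proof of the theorem needs two propositions.

\begin{prop}\label{weightone}
Let $\la=1$, and let $\fa$ be the subalgebra generated by $\fa_0$ and $\fa_1$. Then:

a) $\fa=\fa_0*\fa_1$,

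b) if $y\in\fg$ and $c(y)\in U(\fa)$, then $y\in\fa$.
\end{prop}

\begin{proof}
a) We use the notation of \ref{free} with $R_i=U(\fa_i)$. The algebra map $f:F\to U$ commutes with $D$ and $\ee$. Hence its kernel is stable under $(\id\t\ee)D$ and $-(\ee\t\id)D$. By \eqref{cuts} these are the projections onto the words which end, resp.\ begin, in $I_1$.

Suppose that $\Ker f\neq0$. Choose a nonzero $w\in\Ker f$ for which the maximal length $n$ of its words is as small as possible. Using the two projections, we may assume that all the words of $w$ begin in the same $I_i$ and end in the same $I_j$. Then $n\geq2$, since $f$ is injective on $R_i$. By \eqref{cuts} the element
$$D(w)-j\,w\t1+i\,1\t w$$
involves only words of length $<n$, and it is killed by $f\t f$. By minimality of $n$ it is zero. But its component of lengths $(1,n-1)$ is, up to sign, the part of length $n$ of $w$, cut after the first letter. This is a contradiction.

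b) We identify $U(\fa)$ with $F$. The element $\omega=D(y)$ lies in $F\t F$ and satisfies $(D\t\id)\omega=(\id\t D)\omega+\omega_{13}$. Apply $\id\t h$. Since $D\pi=0$, the left-hand side gives $D(h\omega)$. By \eqref{homotopy} the right-hand side gives
$$(\id\t(\id-\pi))\omega+(\id\t\pi)\omega=\omega .$$
So $y-h\omega\in\Ker D=U(\fa_0)$. Therefore $y\in F\cap\fg=\fa$.
\end{proof}

\begin{prop}\label{weightzero}
Let $\la=0$, and let $\fa$ be the subalgebra generated by $P$. Then:

a) the map $\ff(\fb,P)\to\fa$ is an isomorphism,

b) if $y\in\fg$ and $c(y)\in U(\fa)$, then $y\in\fa$.
\end{prop}

\begin{proof}
Let $D^n:U\to U^{\t n+1}$ be the iterated coproduct. In $U*\KK[t]$ it satisfies $D^n(xy)=\sum_iD^i(x)D^{n-i}(y)$. So the spaces $G_n=\Ker D^{n+1}$ form an algebra filtration of their union $G$. We have $G_0=U(\fb)=:R$. By coassociativity, $x\in G_n$ if and only if $D^nx\in R^{\t n+1}$.

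We first show that $G_1=R+PR$. For $x\in G_1$, relation \eqref{cov} gives $(D\t\id)\DD x\in R^{\t3}$. Hence $\DD$ induces a coaction $G_1/R\to(G_1/R)\t R$, and $G_1/R$ is a right Hopf module over $R$. A Hopf module is generated by its coinvariants \cite[Theorem 4.1.1]{Sw}. If the class of $x$ is coinvariant, then $\fm x\subset R$, so $x\in R+\fg$ by Lemma \ref{derivatives}. Since $\fg\cap G_1=P$, our claim follows.

Next we identify $R^{\t n}\t R$ with $R^{\t n+1}$ through the bijection
$$j_1\t\cdots\t j_n\t r\longmapsto(j_1\act t)\cdots(j_n\act t)\,r .$$
The subspace $J^{\t n}\t R$ is stable under left multiplication by $R$, because $r(j\act t)=(r_{(1)}j\act t)r_{(2)}$. We claim that
\begin{equation}\label{graded}
D^n(G_n)=J^{\t n}\t R,\qquad G_n=G_{n-1}+P^nR .
\end{equation}
We have $D^n(p_1\cdots p_nr)=c(p_1)\t\cdots\t c(p_n)\t r$, so it suffices to prove the inclusion $D^n(G_n)\subset J^{\t n}\t R$. The case $n=1$ has been treated. Let $n\geq2$ and $x\in G_n$. The element $D^nx$ is equal both to $(D^{n-1}\t\id)Dx$ and to $(\id\t D^{n-1})Dx$. So it lies in $D^{n-1}(G_{n-1})\,tR$ and in $Rt\,D^{n-1}(G_{n-1})$. By induction it lies in
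$$(J^{\t n-1}\t R\t R)\cap(R\t J^{\t n-1}\t R)=J^{\t n}\t R .$$
This proves \eqref{graded}. In particular $G=U(\fa)$.

a) Filter $U(\ff(\fb,P))$ by putting $\fb$ in degree $0$ and $P$ in degree $1$. The defining relations allow us to move the elements of $\fb$ to the right. So the $n$th graded piece is a quotient of $(P/\fb)^{\t n}\t R$. By \eqref{graded} the composite map from this space to $G_n/G_{n-1}$ is bijective. Hence $U(\ff(\fb,P))\to G$ is an isomorphism.

b) If $c(y)\in G$, then $D(y)\in G_n\t G_n$ for some $n$. So $D^{n+2}y=0$, and $y\in G\cap\fg=\fa$.
\end{proof}

\subsection{Proof of the Rigidity Theorem}
Let $\fa$ be as in Proposition \ref{weightone} or \ref{weightzero}, and put $E=U(\fa)$. Looking at generators we see that $D(E)\subset E\t E$, so $\ph(E)\subset E$. For $y\in\fg$ we have
\begin{equation}\label{closed}
c(y)\in E\quad\text{or}\quad c(y)\in\la y+E\qquad\Longrightarrow\qquad y\in\fa .
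\end{equation}
Indeed, this is part b) of the two propositions. For $\la=1$ we apply it also to $\iota-c$, which defines the same $\fa$ (cf.\ \ref{symmetry}). It remains to prove that $\fa=\fg$.

Let $y\in\fg$ and $u=c(y)$. Applying $\id\t\theta$ to \eqref{square} we get
$$\ph(\partial_\theta u)=\la\,\partial_\theta u-\partial_{\theta\circ\ph}u .$$
Since $\theta\circ\ph$ belongs to $\fm$ for every $\theta$, it follows that
\begin{equation}\label{stable}
\ph(\fm u)\subset\fm u,\qquad \ph(u)\in\la u+\fm u .
\end{equation}

Suppose that $\fa\neq\fg$. Consider the subcoalgebras $C$ of $U$ such that
$$E\subset C,\qquad\ph(C)\subset C,\qquad 0<\dim C/E<\infty .$$
By \eqref{stable} there is one, namely $E+\KK y+\KK u+\fm u$ for any $y\notin\fa$. Choose $C$ with $\dim C/E$ minimal.

An element $x\in C\setminus E$ of least degree satisfies $\fm x\subset E$. By Lemma \ref{derivatives} the space $C$ therefore contains an element $y\in\fg\setminus\fa$. It also contains $u=c(y)=\ph(y)$. The subcoalgebra $E+\fm u$ is stable under $\ph$ by \eqref{stable}. It is strictly smaller than $C$, because $\fm$ acts nilpotently on $C/E$. By minimality $\fm u\subset E$.

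Applying Lemma \ref{derivatives} again, we write $u=e+y'$ with $e\in E$ and $y'\in\fg$. By \eqref{stable},
$$c(y')=\ph(u)-\ph(e)\in\la y'+E .$$
So $y'\in\fa$ by \eqref{closed}. But then $c(y)=u\in E$, and \eqref{closed} gives $y\in\fa$. This is a contradiction. Hence $\fa=\fg$. When $\la=0$ and $c\neq0$, this also shows that $P\neq\fb$. \qed

\section{Structure theorem}

We now turn to coproducts which are not covariant. Such a coproduct degenerates to a covariant one, of weight $0$ whatever the initial weight.

\begin{prop}\label{degeneration}
Suppose that $\fg$ satisfies \texttt{(H)}. If $U(\fg)$ admits an infinitesimal coproduct which is not covariant, then it admits a nonzero covariant one of weight $0$.
\end{prop}

\begin{proof}
Write $D$ as in \eqref{expansion}, with linearly independent cocycles $c_\al$. Let $n$ be the largest degree of the $v_\al$. Since $D$ is not covariant, $n\geq1$. Denote by $\bar v_\al\in S^n(\fg)$ the class of $v_\al$ in degree $n$.

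Evaluate \eqref{coass} at $y\in\fg$, expand it by Lemma \ref{formula}, and apply $\Psi$. By \eqref{psi} the third tensor factor of every term has degree $\leq2n$. We project this factor onto $S^{2n}(\fg)$. The term $A(y)$ disappears, because its third factor has degree $\leq 2n-1$. So does the term $\la D_{13}(y)$, whose third factor has degree $\leq n$. Writing $K_{\al\be}(y)=p^{\al\be}\t q^{\al\be}$, with summation understood, we are left with
\begin{equation}\label{symbol}
\sum_{\al,\be}p^{\al\be}_{(1)}\t q^{\al\be}_{(1)}\t\big(p^{\al\be}_{(2)}\act\bar v_\al\big)\big(q^{\al\be}_{(2)}\act\bar v_\be\big)=0
\end{equation}
in $U\t U\t S^{2n}(\fg)$.

It remains to get rid of the adjoint action in \eqref{symbol}. The $\bar v_\al$ are polynomials in a finite dimensional subspace of $\fg$. By \texttt{(H)} this subspace injects into a quotient $\fs$ of $\fg$ which is a Lie algebra of triangular matrices. So the images of the $\bar v_\al$ in $S^n(\fs)$ are not all zero, and \eqref{symbol} holds for these images.

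Choose a basis $e_1,\ldots,e_r$ of $\fs$ such that $[\fg,e_i]\subset\sum_{j\geq i}\KK e_j$. Order the monomials lexicographically, with $e_1>\cdots>e_r$. For each monomial $\mu$ there is an algebra map $\chi_\mu:U\to\KK$ such that
$$u\act\mu=\chi_\mu(u)\,\mu+\text{smaller monomials}.$$
Let $\mu$ be the largest monomial which occurs in the image of some $\bar v_\al$. Let $\kappa_\al$ be its coefficient in the image of $\bar v_\al$, and put $\chi=\chi_\mu$. The coefficient of $\mu^2$ in \eqref{symbol} is
$$(\partial_\chi\t\partial_\chi)\sum_{\al,\be}\kappa_\al\kappa_\be K_{\al\be}(y)=0 .$$
The operator $\partial_\chi$ is invertible, with inverse $\partial_{\chi\circ S}$. The scalars $\kappa_\al$ do not depend on $y$. Hence the cocycle $c=\sum\kappa_\al c_\al$ satisfies \eqref{square} with $\la=0$. It is nonzero because the $c_\al$ are independent. We conclude by Corollary \ref{equation}.
\end{proof}

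\subsection{Proof of the Structure Theorem}
The implication $(c)\Rightarrow(b)$ is given by \ref{free} and \ref{tensorial}, and $(b)\Rightarrow(a)$ is clear.

$(a)\Rightarrow(c)$. If the coproduct is not covariant, then $\fg$ is a tensorial extension by Proposition \ref{degeneration} and Theorem \ref{rigidity}. This also proves the last assertion of the theorem. If the coproduct is covariant, we apply Theorem \ref{rigidity} directly. In weight $1$ nontriviality means that $c\neq0$ and $c\neq\iota$, so both free factors are nonzero. \qed

\section{Consequences and examples}

We apply the Structure Theorem to the free factors of $U(\fg)$ and to the isomorphism problem. Then we illustrate the role of covariance and of tensorial extensions.

\begin{cor}\label{factors}
Suppose that $\fg$ satisfies \texttt{(H)}.

a) The Lie algebra $\fg$ is a tensorial extension if and only if the algebra $U(\fg)$ admits a nonzero infinitesimal coproduct of weight $0$.

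b) If $\fg$ is not a tensorial extension, then every decomposition $U(\fg)=R_0*R_1$ as a free product of subalgebras is of the form $R_i=U(\fa_i)$, with $\fg=\fa_0*\fa_1$.
\end{cor}

\begin{proof}
Part a) follows from \ref{tensorial}, Theorem \ref{rigidity} and Proposition \ref{degeneration}. For b), we augment $R_0$ and $R_1$ by $\ee$. The derivation $D$ of \ref{free} is covariant by the Structure Theorem. Hence $R_0=\Ker D$ is the enveloping algebra of a subalgebra $\fa_0$. Exchanging the two factors gives the same conclusion for $R_1$.
\end{proof}

The hypothesis of b) is often easy to check.

\begin{lemma}\label{generated}
A Lie algebra which is generated by finite dimensional subalgebras of dimension $\geq2$ is not a tensorial extension.
\end{lemma}

\begin{proof}
Let $c$ be a solution of \eqref{square} with $\la=0$. We show that $c=0$. By section 2 the filtration $G_n$ is exhaustive, and $\ph(G_n)\subset G_{n-1}$, with $G_{-1}=0$. By \eqref{graded} the associated graded algebra is $U(\fb\ltimes Lie(J))$, which is a domain.

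Let $\fs\subset\fg$ be a subalgebra of finite dimension $\geq2$. Since $U$ is a free $U(\fs)$-module, Poincar\'e duality gives $H^1(\fs,U)=0$. So there is $v\in U$ such that $c(y)=yv$ for $y\in\fs$. If $v$ and $y$ are nonzero, the filtration degree of $yv$ is at least that of $y$, whereas $c$ lowers it. Hence $v=0$, and $c$ vanishes on $\fs$.
\end{proof}

\begin{cor}
Let $\fg=\fa_0*\fa_1$ satisfy \texttt{(H)} and be generated by finite dimensional subalgebras of dimension $\geq2$. Let $\fh$ be any Lie algebra, and let $f:U(\fg)\to U(\fh)$ be an isomorphism of algebras. Then $\fh=\fh_0*\fh_1$ with $U(\fh_i)=f(U(\fa_i))$.
\end{cor}

\begin{proof}
We first check that $\fh$ satisfies \texttt{(H)}. It is finitely generated because $U(\fh)$ is. Let $\fs\subset\mathrm{End}(W)$ be a triangular quotient of $\fg$. Adding a trivial summand to $W$, we may assume that $\id_W\notin\fs$. An element of degree $n$ of $U(\fs)$ then acts nontrivially on $W^{\t n}$: its image in $(\mathrm{End}(W)/\KK\,\id)^{\t n}$ is the polarization of its symbol. Hence triangular representations separate the elements of $U(\fg)$, and so those of $\fh$.

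By Lemma \ref{generated} and Corollary \ref{factors} a), the Lie algebra $\fh$ is not a tensorial extension. We conclude by Corollary \ref{factors} b).
\end{proof}

\subsection{Example: deconcatenation}
Let $v_1,\ldots,v_r$ be a basis of $V$. For the deconcatenation coproduct on $T(V)$ we have $D(v_i)=v_i\t1$. So $D$ corresponds to $\sum c_i\t v_i$, where $c_i(v_j)$ is the Kronecker symbol. It is not covariant. Proposition \ref{degeneration} produces a linear combination of the $c_i$. The corresponding coproduct is a free difference quotient in the sense of Voiculescu \cite{V}, and the tensorial extension is of the form $\fb*\KK$, with $J=U(\fb)$.

\subsection{Example: failure of conilpotency}
Section 2 shows that a covariant coproduct of weight $0$ is always conilpotent. Covariance is needed here. On $\KK[x]$ the derivation defined by $D(x)=x\t x$ is coassociative, and $D^n(x)=x^{\t n+1}$ never vanishes.

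\subsection{Example: a tensorial extension which is not a free product}
Let $\fb$ be abelian of dimension $2$, and let $J$ be the augmentation ideal of $U(\fb)$ (compare \cite[\S6]{KM}). Then
$$\fg=\fb\ltimes Lie(J)=\langle\,x,y,x',y'\mid[x,y]=0,\ [x,y']=[y,x']\,\rangle .$$
This Lie algebra is graded, so it satisfies \texttt{(H)}. The cup product on $H^1(\fg,\KK)$ has components $\omega_1=x\wedge y$ and $\omega_2=x\wedge y'-y\wedge x'$. The form $\omega_2$ is nondegenerate, and the operator $\omega_2^{-1}\omega_1$ is nilpotent and nonzero.

A nonzero subalgebra of $\fg$ is not perfect. So a nontrivial free decomposition of $\fg$ would split $H^1(\fg,\KK)$ into two nonzero subspaces, orthogonal for both forms. These would be two planes, and $\omega_2^{-1}\omega_1$ would be diagonalizable. Hence $\fg$ is not a free product, and both cases are needed in condition (c).

\subsection{Question}
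Each of the splittings in condition (c) gives a nonzero class in $H^1(\fg,U(\fg))$. Indeed a nonzero coboundary $y\mapsto yv$ is injective and takes no nonzero scalar value. Conversely, if $\fg$ is finitely generated and $H^1(\fg,U(\fg))\neq0$, is there a cocycle satisfying \eqref{square} other than $0$ and $\la\iota$? By the Rigidity Theorem, a positive answer would give Stallings' theorem for Lie algebras in characteristic zero.

\end{document}
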